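# Time-Unbounded Model Checking of Continuous-Time Markov Chains against MTL via a Nerode-Style Congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give algorithms for checking a continuous-time Markov chain (CTMC) against metric temporal logic (MTL) with no bound on the time horizon. For the pointwise semantics, we show that almost-sure satisfaction is EXPSPACE-complete and that the satisfaction probability can be computed to any precision. Earlier algorithms for linear-time specifications need a time bound or a deterministic timed automaton. Ours rest on a Nerode-style congruence on simple elementary languages. Its index is finite on the languages that end with a long dwell time, and a CTMC produces such dwell times infinitely often. We also show that the probability is computable for nondeterministic timed automata accepting finite prefixes. For timed Büchi automata and for MTL in the continuous semantics, no algorithm can tell probability 0 from probability 1.

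## 1 Introduction

*Probabilistic model checking* computes how likely a random system is to satisfy a specification. The basic real-time model is the *continuous-time Markov chain* (CTMC), which stays in each state for an exponentially distributed time and then jumps. CTMCs can be checked against the branching-time logic CSL [4, 5] and against *deterministic* timed automata (DTAs) [9, 11, 13, 14]. For a DTA, one runs the automaton alongside the chain and analyzes the resulting Markov process.

The standard linear-time formalisms, *metric temporal logic* (MTL) [18] and *timed automata* (TAs) [2], are not deterministic. Chen, Diciolla, Kwiatkowska, and Mereacre [8] approximate the probability for TAs and for MTL, in both its pointwise and its continuous semantics. They do so only over a time interval of fixed length, because their error bound comes from the number of jumps in that interval. They left the problem without a time bound open, and we know of no later solution.

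Neither known method carries over. Even the fragment MITL of MTL has no translation to DTAs [19], and satisfiability of MTL over infinite timed words is undecidable [21]. Truncating the paths gives no error bound, since a formula such as $\mathsf{GF}\psi$ may be left undecided by every finite prefix.

**Contributions.** We settle the time-unbounded approximation and almost-sure problems for all the formalisms of [8], and for Büchi acceptance.

| Specification | Is the probability 1? | Probability up to a given error |
|---|---|---|
| MTL, pointwise semantics | EXPSPACE-complete | computable |
| TA, finite acceptance | undecidable | computable |
| TA, Büchi acceptance | undecidable | not computable |
| MTL, continuous semantics | undecidable | not computable |

Our starting point is an idea that Waga [23] developed for learning DTAs. He defines a Nerode-style congruence on *simple elementary languages* instead of individual timed words. A simple elementary language is a set of timed words that no integer timing constraint can split. His congruence has finite index exactly for the languages of DTAs, and it is then determined by finitely many *distinguishing extensions*.

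For MTL, that index is infinite in general. We therefore keep only the simple elementary languages whose last dwell time exceeds every constant of the formula. On these, the index is finite for every formula, and the chain returns to them infinitely often.

**Example 1.** Consider a CTMC that starts in $\mathit{ack}$ and has the transitions $\mathit{ack}\to\mathit{req}$, $\mathit{ack}\to\mathit{off}$, $\mathit{req}\to\mathit{req}$, $\mathit{req}\to\mathit{ack}$, and $\mathit{off}\to\mathit{off}$. Let $\varphi=\mathsf G(\mathit{req}\to\mathsf F_{(1,2)}\mathit{ack})$. A burst of requests opens arbitrarily many time windows, all of which must be remembered. After a dwell time longer than 2, every window has closed. The past then matters only through one bit: whether some request went unanswered.

The distinguishing extensions are the truth assignments to the unbounded subformulas that occur with positive probability. Computing them is the main step, because they depend on the whole infinite future. Once they are known, a zero-one law shows that almost every path has a prefix that fixes the truth value of the formula with probability 1, and we can recognize such prefixes.

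In summary, we contribute the following.

- We characterize the influence of a prefix on an MTL formula by a congruence of finite index.
- We use it to decide almost-sure satisfaction, with optimal complexity, and to compute the satisfaction probability.
- We determine which of these results extend to TAs and to the continuous semantics.

**Related work.** Elementary languages are due to Maler and Pnueli [20]. The Nerode-style treatment is from [23]; see [12] for a recent characterization of the one-clock case. These works concern deterministic automata and involve no probabilities.

Bertrand et al. [6] already use the recurrence of long delays, for almost-sure model checking of stochastic timed automata against LTL and DTAs. Our computation of the distinguishing extensions treats one until operator at a time, following the algorithm of Courcoubetis and Yannakakis [10] for LTL on finite Markov chains. In our setting, there is no finite product chain to start from. Approximating a probability from both sides by enumerating paths is standard for decisive Markov chains [1].

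Discarding equality constraints is familiar from robust timed automata [16]. Our negative results are in the spirit of the robust undecidability results of Henzinger and Raskin [17]. Undecidability against nondeterministic TAs was known for probabilistic timed automata [15], where a scheduler chooses the delays.

## 2 Preliminaries

### 2.1 Continuous-time Markov chains

A *CTMC* is a tuple $\mathcal C=(S,s_{\mathrm{in}},P,E)$. Here $S$ is a finite set of states, $s_{\mathrm{in}}\in S$ is the initial state, $P$ is a rational stochastic matrix over $S$, and $E\colon S\to\mathbb Q_{>0}$ gives the exit rates. Absorbing states are modeled by self-loops.

A *path* is a sequence $\pi=s_0\tau_0s_1\tau_1\cdots$ of states and positive dwell times with divergent sum. Position $i$ is entered at time $t_i=\tau_0+\dots+\tau_{i-1}$. Under the measure $\Pr_s$, we have $s_0=s$ and the states evolve according to $P$. Given the states, the $\tau_i$ are independent and exponentially distributed with rates $E(s_i)$. We write $\Pr$ for $\Pr_{s_{\mathrm{in}}}$.

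A *finite path* from $s_0$ to $s_n$ has the form $w=s_0\tau_0\cdots\tau_{n-1}s_n$. If $\pi$ starts in $s_n$, then $w\pi$ is the path with prefix $w$ whose suffix from position $n$ is $\pi$. A probability is *computable* if an algorithm, given the instance and a rational $\epsilon>0$, returns it up to error $\epsilon$.

### 2.2 Metric temporal logic and timed automata

The formulas of *MTL* are given by
$$\varphi::=A\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U_I\,\varphi ,$$
where $A\subseteq S$ and $I$ is a nonempty interval with endpoints in $\mathbb N\cup\{\infty\}$, written in binary. *MITL* is the fragment without singleton intervals. We omit $I=[0,\infty)$ and write $\mathsf F_I\varphi=\top\,\mathsf U_I\,\varphi$, $\mathsf G_I\varphi=\neg\mathsf F_I\neg\varphi$, $\mathsf X_I\varphi=\bot\,\mathsf U_I\,\varphi$, and $\mathit{last}=\neg\mathsf X\top$.

In the *pointwise semantics*, formulas are evaluated at the positions of a finite or infinite path. The atom $A$ holds at $i$ if $s_i\in A$. The formula $\alpha\,\mathsf U_I\,\beta$ holds at $i$ if there is $j>i$ such that $t_j-t_i\in I$, $\beta$ holds at $j$, and $\alpha$ holds at all positions strictly between $i$ and $j$.

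In the *continuous semantics*, formulas are evaluated at times $t\ge0$ of the signal given by $\pi(t)=s_i$ for $t\in[t_i,t_{i+1})$. The clause for until is the same, with times in place of positions. In both semantics, a path satisfies a formula if the formula holds at 0. We use the pointwise semantics except in Section 5.2.

**Theorem 2** ([3]; see [7, 22] for the pointwise semantics). *Satisfiability of MITL over finite timed words in the pointwise semantics is in EXPSPACE.*

A *TA* has finitely many locations and clocks. Each edge reads a letter of $S$, tests a conjunction of comparisons of clocks with natural numbers, and resets some clocks. On a path, the TA reads $s_i$ at time $t_i$. Under *finite acceptance*, a path is accepted if some prefix has a run that ends in an accepting location. Under *Büchi acceptance*, some run must visit accepting locations infinitely often. Emptiness of TAs is decidable [2].

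### 2.3 Simple elementary languages

Two finite paths belong to the same *cell* if they have the same states and, for all $i\le j$, their sums $\tau_i+\dots+\tau_j$ equal the same integer or lie in the same interval $(d,d+1)$ with $d\in\mathbb N$. Cells are the simple elementary languages of [23]. All finite paths in a cell satisfy the same formulas and follow the same edge sequences of a TA. We thus write $p\models\psi$ for a cell $p$. This is decided by evaluating $\psi$ on one rational member of $p$.

The *cylinder* $[p]$ is the set of paths with a prefix in $p$. A cell is *feasible* if none of its sums is an integer and all its transitions have positive probability. A cell starting in $s$ is feasible exactly when $\Pr_s([p])>0$. There are countably many cells, so almost surely every prefix of a path lies in a feasible cell.

**Lemma 3.** *Let $(\mathcal F_n)$ be a filtration and let $D$ be an event that is measurable, up to a null set, with respect to the $\sigma$-algebra it generates. Suppose that the conditional probabilities $\Pr(D\mid\mathcal F_n)$ take their values in a finite set independent of $n$. Then, almost surely, $\Pr(D\mid\mathcal F_n)=\mathbf 1_D$ for all large $n$.*

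*Proof.* By Lévy's zero-one law [24, Section 14.2], the sequence converges to $\mathbf 1_D$ almost surely. A convergent sequence in a finite set is eventually constant. ∎

**Lemma 4.** *Let $D$ be an event, and suppose that we can enumerate two sets $\mathcal P_+$ and $\mathcal P_-$ of feasible cells starting in $s_{\mathrm{in}}$. Assume that, up to null sets, the cylinders of $\mathcal P_+$ lie in $D$, those of $\mathcal P_-$ lie outside $D$, and together they cover all paths. Then $\Pr(D)$ is computable.*

*Proof.* A cell determines the cells of its prefixes, so two cylinders are disjoint or nested. The probability of a cylinder is a rational multiple of the integral of a product of exponential densities over an open rational polytope. Exhausting the polytope by dyadic cubes approximates it from below.

We can therefore compute rational lower bounds $l_+$ and $l_-$ that converge to the probabilities of the two unions of cylinders. These probabilities are $\Pr(D)$ and $1-\Pr(D)$. We stop when $l_++l_-\ge1-\epsilon$ and return $l_+$. ∎

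### 2.4 Tiling systems

A *tiling system* consists of a finite set $\Gamma$ of letters, relations $H,V\subseteq\Gamma^2$, and sets $\Gamma_{\mathrm{in}},\Gamma_{\mathrm{fin}}\subseteq\Gamma$. A *solution of period* $n\ge0$ is a word $\gamma_0\cdots\gamma_N$ with $N\ge n$ such that

- $\gamma_0\in\Gamma_{\mathrm{in}}$ and $\gamma_N\in\Gamma_{\mathrm{fin}}$,
- $(\gamma_i,\gamma_{i+1})\in H$ for all $i<N$, and
- $(\gamma_i,\gamma_{i+n})\in V$ for all $i\le N-n$.

Our lower bounds use the following standard encoding, recalled in Appendix A.1.

**Lemma 5.** *From a deterministic Turing machine $\mathcal M$ and an input $z$, one can construct in polynomial time a tiling system with two properties. If $\mathcal M$ halts on $z$ within $n-1$ tape cells and $n\ge|z|+2$, there is a solution of period $n$. If there is a solution of any period, $\mathcal M$ halts on $z$.*

## 3 A Myhill-Nerode style characterization of MTL on settled cells

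Fix a CTMC and a formula $\varphi$. Let $M\ge1$ be an integer bounding all finite interval endpoints in $\varphi$.

**Definition 6 (settled).** A finite path is *settled* if its last dwell time exceeds $M$. A cell is settled if its members are.

Given the past, each dwell time exceeds $M$ with probability at least $e^{-M\max_sE(s)}$. Hence almost every path $\pi$ has infinitely many settled prefixes $w_1,w_2,\dots$. We write $\pi=w_n\pi_n$ and let $\sigma_n$ be the last state of $w_n$. By the strong Markov property, the law of $\pi_n$ given $w_n$ is $\Pr_{\sigma_n}$.

List the until subformulas of $\varphi$ with unbounded intervals as $\theta_1,\dots,\theta_m$, each after those that occur inside it. Write $\theta_j=\alpha_j\,\mathsf U_{I_j}\,\beta_j$. A subformula has *level at most $k$* if its unbounded until subformulas are among $\theta_1,\dots,\theta_k$. Thus $\alpha_j$ and $\beta_j$ have level at most $j-1$. Let
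$$\chi_j=\beta_j\vee(\alpha_j\wedge\alpha_j\,\mathsf U\,\beta_j).$$
This formula says that $\beta_j$ holds now or later and that $\alpha_j$ holds at all positions from now until just before then.

**Definition 7 (type).** The *$k$-type* $\mathrm{tp}_k(\pi)\in\{0,1\}^k$ of a path $\pi$ is the vector of truth values of $\chi_1,\dots,\chi_k$ on $\pi$. We let
$$\mathrm{Pos}_k(s)=\{y\in\{0,1\}^k\mid \textstyle\Pr_s(\mathrm{tp}_k=y)>0\}.$$

By the Markov property, almost surely $\mathrm{tp}_k(\pi_n)\in\mathrm{Pos}_k(\sigma_n)$ for all $n$ and $k$.

We next evaluate formulas on a settled prefix, letting its last position stand for the entire future. Let $y\in\{0,1\}^k$. For a subformula $\psi$ of level at most $k$, we define $\psi^y$ by recursion. The translation commutes with atoms, Boolean connectives, and bounded untils. For the unbounded ones, reading $y_j$ as a truth constant, we let
$$\theta_j^y=\alpha_j^y\,\mathsf U_{I_j}\,\hat\beta_j^y,\qquad\text{where}\qquad\hat\beta_j^y=(\mathit{last}\wedge y_j)\vee(\neg\mathit{last}\wedge\beta_j^y).$$
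Finally, let $\chi_j^y=\hat\beta_j^y\vee(\alpha_j^y\wedge\alpha_j^y\,\mathsf U\,\hat\beta_j^y)$. For a settled finite path $w$, let $w(y)\in\{0,1\}^k$ be the vector of truth values of $\chi_1^y,\dots,\chi_k^y$ on $w$. It depends only on the cell $p$ of $w$, so we also write $p(y)$.

**Lemma 8.** *Let $w$ be a settled finite path with last position $n$. Let $\pi$ start in the last state of $w$, and let $y=\mathrm{tp}_k(\pi)$.*

1. *For every subformula $\psi$ of level at most $k$ and every $i<n$, $\psi$ holds at position $i$ of $w\pi$ if and only if $\psi^y$ holds at position $i$ of $w$.*
2. *We have $\mathrm{tp}_k(w\pi)=w(y)$.*

*Proof.* We prove the first claim by induction on $\psi$. Only $\psi=\alpha\,\mathsf U_I\,\beta$ needs an argument. By the induction hypothesis, the witnesses at positions below $n$ are the same on both sides. Every position from $n$ on is more than $M$ time units after $i$. If $I$ is bounded, there is thus no further witness on either side.

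If $\psi=\theta_j$, the time constraint holds at all these positions. So $w\pi$ has a witness at a position from $n$ on exactly when $\alpha_j$ holds at $i+1,\dots,n-1$ and $\pi\models\chi_j$. In $w$, position $n$ is a witness exactly when $\alpha_j^y$ holds at $i+1,\dots,n-1$ and $y_j=1$. These conditions are equivalent.

The second claim follows by the same case distinction on the witness of $\chi_j$. ∎

For $y\in\{0,1\}^{k-1}$ and a bit $b$, the first $k-1$ bits of $w(yb)$ are $w(y)$. The last bit is nondecreasing in $b$, because $b$ occurs only in $\hat\beta_k$, and only positively.

**Definition 9 (congruence, row).** Let $p$ and $p'$ be settled cells ending in the same state $s$. We write $p\approx p'$ if, for all $w\in p$ and $w'\in p'$, the paths $w\pi$ and $w'\pi$ agree on $\varphi$ for $\Pr_s$-almost all $\pi$. The *row* of $p$ is
$$\mathrm{row}(p)=\{y\in\mathrm{Pos}_m(s)\mid p\models\varphi^y\}.$$

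The following theorem shows that the types in $\mathrm{Pos}_m(s)$ act as a finite set of distinguishing extensions.

**Theorem 10 (Myhill-Nerode style characterization).** *For settled cells $p,p'$ ending in $s$, we have $p\approx p'$ if and only if $\mathrm{row}(p)=\mathrm{row}(p')$. In particular, $\approx$ has finite index. Moreover, for every $w\in p$,*
$$\textstyle\Pr_s\{\pi\mid w\pi\models\varphi\}=\sum_{y\in\mathrm{row}(p)}\Pr_s(\mathrm{tp}_m=y).\tag{1}$$

*Proof.* By Lemma 8, $w\pi\models\varphi$ if and only if $p\models\varphi^{y}$ for $y=\mathrm{tp}_m(\pi)$. Each type in $\mathrm{Pos}_m(s)$ has positive probability, and every other type has probability 0. ∎

## 4 Model checking of CTMCs against MTL

We first compute the sets $\mathrm{Pos}_k(s)$ and then use them to answer qualitative and quantitative questions.

### 4.1 Queries on settled cells

The computation accesses the timing constraints only through one kind of query.

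**Lemma 11.** *Given a CTMC, states $s,s'$, a number $M$ in binary, and an MTL formula $\psi$, one can decide in EXPSPACE whether some feasible settled cell from $s$ to $s'$ satisfies $\psi$.*

Singleton intervals play no role on feasible cells, and the other intervals can be adjusted so that the models form an open set. This reduces the query to Theorem 2. The proof is in Appendix A.2.

The condition $p(y)=x$ is a conjunction of formulas $\chi_j^y$ and their negations, of size polynomial in $|\varphi|$. Lemma 11 thus decides whether some feasible settled cell from $s$ to $s'$ meets it.

### 4.2 Computing the distinguishing extensions

If $\chi_k$ is true, its witness lies in a finite prefix. If it is false, this may be because the witness is postponed forever. The second item below deals with that case.

**Theorem 12.** *Let $1\le k\le m$, $s\in S$, and $x\in\{0,1\}^{k-1}$.*

1. *We have $x1\in\mathrm{Pos}_k(s)$ if and only if there are a state $s'$, a type $y\in\mathrm{Pos}_{k-1}(s')$, and a feasible settled cell $p$ from $s$ to $s'$ with $p(y0)=x1$.*
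2. *We have $x0\in\mathrm{Pos}_k(s)$ if and only if there are such $s'$, $y$, and $p$ with $p(yb)=x0$, where $b=1$ if $y1\in\mathrm{Pos}_k(s')$ and $b=0$ otherwise.*

*Proof.* We begin with sufficiency. Since $y\in\mathrm{Pos}_{k-1}(s')$, at least one of $y0$ and $y1$ is in $\mathrm{Pos}_k(s')$. In item 1, monotonicity gives $p(y0)=p(y1)=x1$. In item 2, the choice of $b$ ensures $yb\in\mathrm{Pos}_k(s')$. In both cases, some type in $\mathrm{Pos}_k(s')$ is mapped by $p$ to the desired type. With positive probability, a path from $s$ consists of a member of $p$ followed by a path of that type. Lemma 8 then gives the claim.

For necessity, we work under $\Pr_s$ and let $Y_n=\mathrm{tp}_{k-1}(\pi_n)$. We discard a null set of paths, so that for all $n$ the prefix $w_n$ exists, its cell is feasible, and $Y_n\in\mathrm{Pos}_{k-1}(\sigma_n)$.

*Item 1.* Take a remaining path $\pi$ of type $x1$. There is a position $l$ where $\beta_k$ holds and before which $\alpha_k$ holds everywhere. Choose $n$ such that the last position of $w_n$ exceeds $l$. Both $\alpha_k$ and $\beta_k$ have level at most $k-1$. By Lemma 8, $l$ is therefore a witness of $\chi_k^{Y_n0}$ in $w_n$. Also $w_n(Y_n)=x$. Hence $w_n(Y_n0)=x1$, and we take the cell of $w_n$ as $p$.

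*Item 2.* Let $\mathcal F_n$ be the $\sigma$-algebra generated by $w_n$ and $Y_n$. These form a filtration. Indeed, $w_{n+1}$ consists of $w_n$ followed by a settled finite path $v$, and $Y_n=v(Y_{n+1})$ by Lemma 8. The filtration generates all events, since the prefixes $w_n$ exhaust the path.

Let $D$ be the event that $\chi_k$ holds. By Lemma 8 and the strong Markov property,
$$\textstyle\Pr_s(D\mid\mathcal F_n)=\displaystyle\sum_{c\in\{0,1\}\,:\;w_n(Y_nc)\text{ ends in }1}\frac{\Pr_{\sigma_n}(\mathrm{tp}_k=Y_nc)}{\Pr_{\sigma_n}(\mathrm{tp}_{k-1}=Y_n)}.\tag{2}$$
This value is determined by $\sigma_n$, $Y_n$, and a subset of $\{0,1\}$. It thus ranges over a finite set, and Lemma 3 applies.

Now assume $x0\in\mathrm{Pos}_k(s)$. The paths of type $x0$ have positive probability and lie outside $D$. So for one of them and some $n$, the sum in (2) is 0. Then $w_n(Y_nc)$ ends in 0 for every $c$ with $Y_nc\in\mathrm{Pos}_k(\sigma_n)$. This includes the bit $b$ of the statement for $s'=\sigma_n$ and $y=Y_n$. Since $w_n(Y_n)=x$, we obtain $w_n(Y_nb)=x0$. ∎

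Item 1 refers only to $\mathrm{Pos}_{k-1}$. Item 2 refers in addition to the types already found by item 1. This gives the following algorithm.

> **Algorithm 1** (distinguishing extensions).
>
> 1. Set $\mathrm{Pos}_0(s)=\{\varepsilon\}$ for each $s\in S$.
> 2. For $k=1,\dots,m$:
>    - For all $s$ and $x$, decide whether $x1\in\mathrm{Pos}_k(s)$ by item 1 of Theorem 12.
>    - Then, for all $s$ and $x$, decide whether $x0\in\mathrm{Pos}_k(s)$ by item 2.
>
> Each decision tries all pairs $(s',y)$, with one query of Lemma 11 per pair.

**Example 13.** In Example 1, we have $m=1$, and $\chi_1$ says that some request is unanswered. The first pass puts the type 1 into $\mathrm{Pos}_1(\mathit{req})$ and $\mathrm{Pos}_1(\mathit{ack})$, but not into $\mathrm{Pos}_1(\mathit{off})$. Every settled cell satisfies $p(1)=1$. The second pass can therefore use only cells that end in $\mathit{off}$ and contain no unanswered request. Such cells exist from all three states. We obtain $\mathrm{Pos}_1(\mathit{off})=\{0\}$ and $\mathrm{Pos}_1(\mathit{req})=\mathrm{Pos}_1(\mathit{ack})=\{0,1\}$.

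### 4.3 Qualitative and quantitative model checking

**Theorem 14 (qualitative model checking).** *It is decidable whether $\Pr(\varphi)>0$ and whether $\Pr(\varphi)=1$.*

*Proof.* By (1), a feasible settled cell from $s_{\mathrm{in}}$ with a nonempty row gives $\Pr(\varphi)>0$. If there is no such cell, conditioning on $w_1$ in (1) gives $\Pr(\varphi)=0$. After running Algorithm 1, we test for such a cell by querying $\varphi^y$ for all $s'\in S$ and $y\in\mathrm{Pos}_m(s')$. Finally, $\Pr(\varphi)=1$ if and only if $\Pr(\neg\varphi)=0$. ∎

The answers depend only on which entries of $P$ are nonzero, and not on their values or on the rates.

**Theorem 15 (quantitative model checking).** *The probability $\Pr(\varphi)$ is computable.*

*Proof.* Consider the feasible settled cells $p$ from $s_{\mathrm{in}}$. Put $p$ into $\mathcal P_+$ if its row is all of $\mathrm{Pos}_m(s)$, where $s$ is its last state. Put it into $\mathcal P_-$ if its row is empty. After Algorithm 1, both sets are decidable.

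By (1), $\varphi$ holds almost surely on the cylinders of $\mathcal P_+$ and fails almost surely on those of $\mathcal P_-$. By Theorem 10, $\Pr(\varphi\mid w_n)$ ranges over a finite set. By Lemma 3, it is eventually 0 or 1 on almost every path. By (1) again, the cell of $w_n$ then belongs to $\mathcal P_-$ or $\mathcal P_+$. Lemma 4 concludes the proof. ∎

### 4.4 Complexity analysis

**Theorem 16.** *Deciding $\Pr(\varphi)>0$ and deciding $\Pr(\varphi)=1$ are both EXPSPACE-complete. Hardness holds already for MITL.*

For the upper bound, each table $\mathrm{Pos}_k$ has at most $|S|\cdot2^m$ entries. The algorithm makes exponentially many queries. Each has polynomial size and is answered in exponential space, which can be reused. The lower bound is proved in Appendix A.3.

## 5 Timed automata and the continuous semantics

### 5.1 Finite acceptance

For a TA, the set of reachable locations takes the place of the row.

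**Theorem 17.** *For a CTMC and a TA with finite acceptance, the probability of acceptance is computable.*

*Proof.* Let $M\ge1$ bound the constants of the TA. For a settled finite path $w$, let $Q(w)$ be the set of locations in which a run can be just before reading the last state of $w$. This set depends only on the cell of $w$. At that moment, every clock exceeds $M$ in every run, so the exact clock values are irrelevant.

Call a pair $(\ell,s)$ *live* if, with positive $\Pr_s$-probability, the path has a prefix accepted from the location $\ell$ with all clocks initially $M+1$. Liveness is decidable, as follows. Make all comparisons in the guards strict. This does not change the runs on feasible cells, where each tested clock value is a non-integer or exceeds $M$. It also makes the set of dwell-time vectors along each edge sequence open. Hence $(\ell,s)$ is live exactly when the modified TA accepts, from this configuration, a finite timed word that starts in $s$ and follows transitions of positive probability. This is an emptiness question.

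Let $\mathcal P_+$ contain the feasible cells from $s_{\mathrm{in}}$ that have a run ending in an accepting location. Let $\mathcal P_-$ contain the feasible settled cells $p$ from $s_{\mathrm{in}}$ such that no prefix of $p$ is in $\mathcal P_+$ and no pair $(\ell,s)$ is live, where $\ell\in Q(p)$ and $s$ is the last state of $p$. Both sets are decidable. Acceptance is certain on the cylinders of $\mathcal P_+$ and has probability 0 on those of $\mathcal P_-$.

Almost every accepted path has a prefix in $\mathcal P_+$. The conditional probability of acceptance given $w_n$ is 1 if a prefix has been accepted. Otherwise, it is a function of $Q(w_n)$ and $\sigma_n$. By Lemma 3, it is eventually 0 on almost every rejected path. The cell of $w_n$ then belongs to $\mathcal P_-$, and Lemma 4 applies. ∎

### 5.2 Undecidability

The remaining entries of the table follow from one reduction.

**Theorem 18.** *From a Turing machine $\mathcal M$, one can construct a CTMC, an MTL formula $\varphi$ read in the continuous semantics, a two-clock TA $\mathcal A$ with Büchi acceptance, and a two-clock TA $\mathcal A'$ with finite acceptance, such that the following hold.*

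- *If $\mathcal M$ halts on the empty input, then $\Pr(\varphi)=1$, $\Pr(\mathcal A)=0$, and $\Pr(\mathcal A')<1$.*
- *Otherwise, $\Pr(\varphi)=0$ and $\Pr(\mathcal A)=\Pr(\mathcal A')=1$.*

In particular, neither $\Pr(\varphi)$ nor $\Pr(\mathcal A)$ can be approximated with error below $1/2$.

*Proof.* Take the tiling system of Lemma 5 for the empty input.

*The chain.* Its states are the initial state $\iota$, a state $\triangleright$, the *letter states* $(\gamma,r)$, and the *end states* $(\triangleleft,r)$, where $\gamma\in\Gamma$ and $r\in\mathbb Z_3$. We call $r$ the *phase* and give $\triangleright$ the phase $-1$. The transitions are

- $\iota\to\triangleright$, and $\triangleright\to(\gamma,0)$ for $\gamma\in\Gamma_{\mathrm{in}}$,
- $(\gamma,r)\to(\gamma',r+1)$ for $(\gamma,\gamma')\in H$,
- $(\gamma,r)\to(\triangleleft,r+1)$ for $\gamma\in\Gamma_{\mathrm{fin}}$, and
- $s\to\iota$ for every $s\ne\iota$.

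All rates are 1, and each state chooses its successor uniformly. An *attempt* is a maximal time interval spent outside $\iota$. Almost surely there are infinitely many attempts, each of them finite. They are independent and identically distributed.

A pair $(s,s')$ of states other than $\iota$ is *good* in two cases. Either the phase of $s'$ is one more than that of $s$, or the phases are equal and, if both are letter states, their letters are related by $V$. An attempt is *correct* if

- (a) it reaches an end state,
- (b) it spends more than one time unit in letter states, and
- (c) $(\pi(t),\pi(t+1))$ is good whenever $t$ and $t+1$ both lie in the attempt.

We claim that an attempt is correct with positive probability if and only if $\mathcal M$ halts. We number the positions of an attempt that reaches an end state by $-1,0,\dots,N+1$. The letters then occupy $0,\dots,N$, and each phase is the position modulo 3.

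Suppose that $\mathcal M$ halts. Take a solution whose period $n>0$ is divisible by 3. With positive probability, an attempt spells this solution, reaches an end state, and has all its dwell times in $(\frac1{n+1},\frac1n)$. Any $n$ consecutive dwell times then sum to less than 1, and any $n+1$ sum to more than 1. This gives (b). It also shows that the positions at times $t$ and $t+1$ differ by $n$ or $n+1$, which gives (c).

Conversely, suppose that correct attempts have positive probability. Take one in which no two jump times differ by exactly 1. Let $c(t)$ be the position at time $t$, and let $d(t)=c(t+1)-c(t)$ whenever both times lie in the attempt. The two positions never change simultaneously, so $d$ changes only by $\pm1$. By (c), $d$ is always congruent to 0 or 1 modulo 3. Hence $d$ stays in $\{n,n+1\}$ for one multiple $n\ge0$ of 3.

Consider the time $t$ at which position 0 is entered. By (b), $c(t+1)\le N$. Since $d$ decreases at that time, $c(t+1)=n$. From then on, the two positions advance alternately until the second reaches $N+1$. So the pair of positions takes the value $(i,i+n)$ for every $0\le i\le N-n$. By (c), the corresponding letters are related by $V$. The other conditions on a solution are enforced by the transitions. Thus $\mathcal M$ halts, and the claim is proved.

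By independence, almost every path contains a correct attempt if $\mathcal M$ halts, and almost no path does otherwise.

*The formula.* Write $\Gamma$ for the set of letter states and $\triangleleft$ for the set of end states. Let
$$\mathit{long}=\triangleright\,\mathsf U\,(\Gamma\wedge\mathsf G_{(0,1]}\Gamma),\qquad \mathit{ok}=\mathsf F_{(0,1]}\iota\vee\bigvee_{(s,s')\text{ good}}(s\wedge\mathsf F_{[1,1]}s'),$$
$$\varphi=\mathsf F\Big(\iota\wedge\iota\,\mathsf U\,\big(\triangleright\wedge\mathit{long}\wedge\mathit{ok}\wedge(\mathit{ok}\wedge\neg\iota)\,\mathsf U\,\triangleleft\big)\Big).$$
The conjunction beginning with $\triangleright$ is evaluated at the first instant of an attempt. There, $\mathit{long}$ expresses (b). The last two conjuncts express (a), and (c) for all times before the end state is entered. For later times, (c) holds automatically. So $\varphi$ says that some attempt is correct.

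*The automata.* A TA can verify that an attempt is incorrect by guessing the reason. A failure of (a) needs no clock, and a failure of (b) needs one. Condition (c) fails exactly when the attempt has positions $i\le j$ such that $(s_i,s_j)$ is not good and
$$t_j-t_{i+1}<1<t_{j+1}-t_i .$$
This is checked with one clock reset at $t_i$ and another at $t_{i+1}$. The first inequality needs no test if $j\le i+1$. Each verification is complete when the next $\iota$ is read.

The automaton $\mathcal A$ verifies that every attempt is incorrect and visits an accepting location after each verification. The automaton $\mathcal A'$ verifies this for the first attempt only. The stated probabilities follow from the claim. ∎

## 6 Conclusions and future work

We showed that CTMCs can be checked against pointwise MTL without a time bound. Almost-sure satisfaction is EXPSPACE-complete, and the satisfaction probability is computable. The reason is that a Nerode-style congruence of finite index exists on a recurrent family of simple elementary languages. We also showed that computability extends to TAs with finite acceptance, and that it fails for Büchi acceptance and for the continuous semantics.

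Theorem 15 decides whether $\Pr(\varphi)>r$ for every rational threshold $r\ne\Pr(\varphi)$, and Theorem 14 covers the thresholds 0 and 1. We do not know how to decide equality with other thresholds. We have not bounded the running time of the approximation procedure or implemented it. Further directions are MITL in the continuous semantics, which Theorem 18 does not cover because it uses $\mathsf F_{[1,1]}$, and continuous-time Markov decision processes.

## A Omitted proofs

### A.1 Proof of Lemma 5

We may assume that $\mathcal M$ has a one-way infinite tape, never leaves it on the left, and does not start in a halting state. Write its run on $n-1$ tape cells as a word $x_0x_1\cdots$ in which each configuration is preceded by a separator. The first two separators are $\#_1$ and $\#_2$, and all later ones are $\#$. Let $x_{-1}$ be a dummy symbol. There is a partial function $\delta$, independent of $n$, with $x_{i+n}=\delta(x_{i-1},x_i,x_{i+1})$. It maps the separator $\#_1$ to $\#_2$ and the other separators to $\#$. It is undefined where the head would move onto a separator.

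A letter is a triple of symbols together with a state of a finite automaton that reads the middle symbols. This automaton checks that the word begins with $\#_1$, the initial configuration padded with blanks, and $\#_2$, and that these two separators do not occur again. The relation $H$ requires consecutive triples to overlap and the automaton to advance. The relation $V$ requires the middle symbol of the second letter to be the image under $\delta$ of the first triple. The set $\Gamma_{\mathrm{in}}$ fixes $x_{-1}$, $x_0$, and the first automaton state. The set $\Gamma_{\mathrm{fin}}$ requires the middle symbol to carry a halting state.

A halting run on $n-1$ cells gives a solution of period $n$. Conversely, in a solution of period $n$, the relation $V$ forces $x_n=\#_2$. So $x_1\cdots x_{n-1}$ is the padded initial configuration. By induction, all further middle symbols are those of the run of $\mathcal M$. The last one carries a halting state. ∎

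### A.2 Proof of Lemma 11

Call a finite path *generic* if none of its sums $\tau_i+\dots+\tau_j$ is an integer. We transform $\psi$ in three steps.

1. Replace each until subformula with a singleton interval by $\bot$. This preserves truth on generic paths and gives an MITL formula.
2. Conjoin an MITL formula saying that the path starts in $s$, ends in $s'$, uses only transitions of positive probability, and has a last dwell time greater than $M$. It is built from $\mathsf X$, $\mathsf F$, $\mathsf G$, and $\mathsf X_{(M,\infty)}\mathit{last}$, and has polynomial size.
3. Expand all abbreviations. Replace the interval of each until by its interior if it occurs under an even number of negations, and by its closure otherwise. This preserves truth on generic paths and creates no singleton.

Let $\psi'$ be the result. A feasible settled cell from $s$ to $s'$ satisfies $\psi$ if and only if $\psi'$ has a generic model.

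Fix a sequence of $n+1$ states and a position. The dwell-time vectors in $\mathbb R_{\ge0}^n$ that satisfy a subformula of $\psi'$ at this position form a relatively open set if the subformula occurs positively. They form a closed set if it occurs negatively. This follows by induction: negation exchanges the two cases, and conjunction and until take finite unions and intersections of sets of the same kind.

A nonempty relatively open subset of $\mathbb R_{\ge0}^n$ has positive Lebesgue measure, while the non-generic vectors have measure zero. Hence $\psi'$ has a generic model if and only if it has any finite model. By Theorem 2, this is decidable in EXPSPACE. ∎

### A.3 Proof of the lower bound in Theorem 16

Fix an EXPSPACE-hard language and a deterministic exponential-space machine $\mathcal M$ that halts exactly on its members. Given an input $z$, take the tiling system of Lemma 5. Choose $n\ge|z|+2$, with polynomially many bits, that exceeds the space bound of $\mathcal M$ on $z$. A solution of period $n$ exists if and only if $z$ is in the language.

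The CTMC has the states $\Gamma\cup\{\mathit{start},\mathit{end},\mathit{fail}\}$, unit rates, and uniformly chosen successors. It moves from $\mathit{start}$ to $\Gamma_{\mathrm{in}}$, between letters along $H$, and from $\Gamma_{\mathrm{fin}}$ to $\mathit{end}$. It can also move to $\mathit{fail}$ from $\mathit{start}$ and from every letter. Both $\mathit{end}$ and $\mathit{fail}$ are absorbing.

Let $J=(n^2,n^2+n)$ and $V(\gamma)=\{\gamma'\mid(\gamma,\gamma')\in V\}$. Consider the MITL formula
$$\varphi=\mathsf F\,\mathit{end}\;\wedge\;\mathsf G(\Gamma\to\mathsf X_{(n,n+1)}\top)\;\wedge\;\mathsf X\,\mathsf F_J\,\Gamma\;\wedge\;\bigwedge_{\gamma\in\Gamma}\mathsf G\big(\gamma\to\mathsf G_J(\Gamma\to V(\gamma))\big).$$

The second conjunct puts every dwell time at a letter into $(n,n+1)$. Two letters that are $j$ positions apart are then at a distance in $(jn,jn+j)$. This distance lies in $J$ exactly when $j=n$. So the third conjunct says that there are more than $n$ letters, and the fourth enforces $V$ at period $n$.

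A path therefore satisfies $\varphi$ exactly when it spells a solution of period $n$, with these dwell times, and then enters $\mathit{end}$. This has positive probability if and only if such a solution exists. Thus deciding $\Pr(\varphi)>0$ is EXPSPACE-hard. Negating $\varphi$ gives hardness of almost-sure satisfaction, since EXPSPACE is closed under complement. ∎
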